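\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{STEP #1}}\ \ }
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Jump}{Jump}

\title[Jumping numbers and the Gorenstein index]
{On jumping numbers on varieties with fixed Gorenstein index}
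\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $k$, the $k$-th jumping numbers of ideals on klt varieties of fixed dimension and fixed Gorenstein index satisfy the ACC and have only rational accumulation points. For $k=1$ this is due to Hacon, M\textsuperscript{c}Kernan, and Xu. More generally, we describe all limits of sets of jumping numbers on such varieties. No bound on the multiplicity or the embedding dimension is assumed. Toric examples show that the bound on the index cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\Delta)$ be a klt pair and $\fa$ a non-zero proper ideal sheaf on $X$. The multiplier ideal $\cJ(X,\Delta,\fa^c)$ changes at a discrete sequence of rational numbers
\[
0<\xi_1<\xi_2<\cdots,
\]
the \emph{jumping numbers} of $\fa$ \cite{ELSV}. We write $\Jump(X,\Delta,\fa)$ for the set of these numbers. The first one is the log canonical threshold. The others measure the singularities of $(X,\Delta,\fa^c)$ after it has ceased to be log canonical.

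The behaviour of $\xi_1$ in fixed dimension is well understood. De Fernex, Ein, and Musta\c{t}\u{a} \cite{dFEM} proved the ascending chain condition (ACC) on smooth varieties by generic limits. Hacon, M\textsuperscript{c}Kernan, and Xu \cite{HMX} proved it on arbitrary varieties, together with the rationality of the accumulation points. Nakamura \cite{Nak} extended the rationality theorem to thresholds in a non-effective direction. He deduced a uniform perturbation theorem for irrational coefficients (see also \cite{HLS}), and the discreteness of log discrepancies on varieties with fixed Gorenstein index.

All of these results concern log canonical pairs. In this paper we go beyond the log canonical threshold, in Nakamura's setting. Let $P(d,r)$ be the class of triples $(X,\Delta,\fa)$ as above such that $\dim X\le d$ and $r(K_X+\Delta)$ is Cartier.

\begin{thm}\label{thm:main}
Fix $d,r\in\Z_{>0}$, and let $(X_i,\Delta_i,\fa_i)$ be a sequence in $P(d,r)$. After passing to a subsequence, there is a set $L\subset(0,\infty)$ with the following properties.
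\begin{enumerate}
\item $L$ is a locally finite union of closed subintervals of $(0,\infty)$ with rational endpoints. Single points are allowed.
\item Every point of $L$ is the limit of a sequence $\lambda_i\in\Jump(X_i,\Delta_i,\fa_i)$.
\item For every compact set $K\subset(0,\infty)$, we have $\Jump(X_i,\Delta_i,\fa_i)\cap K\subset L$ for $i\gg0$.
\end{enumerate}
\end{thm}

For example, the ideals $(x^2,y^i)$ on $\C^2$ give $L=[1/2,\infty)$. Every positive rational number is a jumping number, so the totality of jumping numbers satisfies no chain condition. The theorem shows that the ACC returns as soon as we fix the position in the sequence.

\begin{cor}\label{cor:acc}
Fix $d,r,k\in\Z_{>0}$. Then the set
\[
\{\xi_k(X,\Delta,\fa)\mid (X,\Delta,\fa)\in P(d,r)\}
\]
satisfies the ACC, and its accumulation points are rational. The same holds for the set of thresholds $\sup\{c\mid \fq\subset\cJ(X,\Delta,\fa^c)\}$, where $\fq$ runs over the ideals of colength at most $k$.
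\end{cor}

We also obtain a perturbation theorem and a discreteness theorem for triples which are not log canonical. For $k=0$ and $\Delta=0$ they are the case of one ideal in Nakamura's theorems.

\begin{cor}\label{cor:perturb}
Fix $d,r\in\Z_{>0}$, $k\in\Z_{\ge0}$ and an irrational number $\lambda>0$. Consider the triples in $P(d,r)$ having at most $k$ jumping numbers in $(0,\lambda]$.
\begin{enumerate}
\item There is $\epsilon>0$ such that, for all these triples, $\cJ(X,\Delta,\fa^t)$ is constant for $|t-\lambda|\le\epsilon$.
\item The numbers $a_E(X,\Delta,\fa^\lambda)+\ord_E\cJ(X,\Delta,\fa^\lambda)$, for all these triples and all divisors $E$ over $X$, form a discrete subset of $\R$.
\end{enumerate}
\end{cor}

The theorem of Hacon, M\textsuperscript{c}Kernan, and Xu needs no bound on the Gorenstein index. For higher jumping numbers the bound is essential, and a lower bound on log discrepancies cannot replace it.

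\begin{prop}\label{prop:examples}
\begin{enumerate}
\item The second jumping numbers of monomial ideals on simplicial toric threefolds are dense in $[0,1]$.
\item The third jumping numbers of the maximal ideals of $\frac13$-lc toric surface singularities do not satisfy the ACC.
\end{enumerate}
\end{prop}

The motivation of \cite{Nak} is Shokurov's ACC conjecture for minimal log discrepancies. The companion conjectures on semicontinuity and boundedness are the subject of a recent preprint of Landi \cite{Lan}, which we do not use. We do not prove the ACC conjecture for minimal log discrepancies here.

Theorem \ref{thm:main} follows from the next statement, which produces many jumping numbers from a single one.

\begin{thm}\label{thm:key}
Let $(X_i,\Delta_i,\fa_i)\in P(d,r)$, and let $\lambda_i\in\Jump(X_i,\Delta_i,\fa_i)$ converge to $\lambda>0$. Let $e\in\{1,-1\}$. Assume that $e(\lambda_i-\lambda)>0$ for all $i$, or that $\lambda$ is irrational. Then there is $\delta>0$ such that every non-empty open subinterval of $\lambda+e\cdot(0,\delta)$ meets $\Jump(X_i,\Delta_i,\fa_i)$ for infinitely many $i$.
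\end{thm}

Generic limits are not available, because the embedding dimensions of the $X_i$ may be unbounded. Instead, we locate the jump on a log canonical center of log general type. At a cost which tends to zero, we cut this center down to a subvariety of bounded volume. On a bounded model of that subvariety, the jump is encoded by a point of a compact torus of fixed dimension. Recurrence in the torus gives new sections, and vanishing theorems lift them to functions on $X_i$.

Several ingredients come from earlier work. That jumping numbers are visible on a log canonical model was observed by Smith and Tucker \cite[Appendix]{BV}. The cutting uses the differentiation argument of \cite{EKL}, in the form developed in \cite{HK,Nkm,AI}. The torus is that of Budur's polytopes of unitary local systems \cite{Bud}, and the recurrence is modelled on the toric arguments of Lawrence \cite{Law} and Borisov \cite{Bor}. The boundedness statements are due to Birkar and Zhang \cite{Bir1,Bir2,BZ}, and they rest on \cite{HMX}.

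Section \ref{sec:pre} collects the results that we quote. In Section \ref{sec:center} we construct the subvariety and its bounded model. Theorem \ref{thm:key} is proved in Section \ref{sec:perturb}, and the remaining statements in Section \ref{sec:main}.

\subsection*{Notation and convention}
All varieties are quasi-projective over $\C$, and all divisors have rational coefficients unless we say otherwise.
\begin{itemize}
\item The boundary of a \emph{sub-pair} need not be effective. We write $a_E(T,\Theta)$ for the log discrepancy of $(T,\Theta)$ at $E$.
\item The pull-back of a $\Q$-Cartier divisor is denoted by the same letter. Boundaries are pulled back crepantly under birational morphisms.
\item For a sequence of objects, \emph{bounded} means bounded independently of the index $i$. We often omit this index.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Jumping numbers}\label{sub:jump}
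Suppose that $X$ is affine. For a non-zero regular function $q$, put
\[
\xi(q)=\min_E\frac{a_E(X,\Delta)+\ord_Eq}{\ord_E\fa},
\]
where $E$ runs over the divisors over $X$ with $\ord_E\fa>0$. Then $q\in\cJ(X,\Delta,\fa^c)$ if and only if $c<\xi(q)$. Thus the jumping numbers are exactly the numbers $\xi(q)$.

We use two standard facts, whose proofs in \cite[Sections 9.5 and 9.6]{Laz} apply to klt pairs. First, multiplier ideals commute with restriction to a general hyperplane section, for all exponents at once. Second, $\cJ(\fa^c)=\fa\cdot\cJ(\fa^{c-1})$ for $c\ge d\ge\dim X$. By Nakayama's lemma the second fact gives
\begin{equation}\label{eq:skoda}
\xi_k\le d+k-1.
\end{equation}

\subsection{Adjunction and boundedness}
Let $h\colon S\to V$ be a contraction of normal projective varieties. Let $(S,\Theta)$ be a sub-pair which is sub-lc over the generic point of $V$, with $K_S+\Theta\sim_\Q h^*D$. For a divisor $w$ over $V$, put
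\[
a(w)=\inf\{a_E(S,\Theta)/m \mid \ord_E|_{\C(V)}=m\ord_w,\ m>0\}.
\]
The \emph{discriminant} on a model $V'$ of $V$ is $B'=\sum_{w\subset V'}(1-a(w))w$, and the \emph{moduli part} is $D-K_{V'}-B'$.

\begin{thm}[\cite{Kaw,Amb,FG}]\label{thm:cbf}
Assume that $h_*\cO(\lceil-\Theta^{<1}\rceil)$, computed on a log resolution, has rank one. This holds when $\Theta\ge0$. Then on every sufficiently high smooth model $V'$ the moduli part is nef, and $a(w)=a_w(V',B')$ for all $w$.
\end{thm}

\begin{thm}[Birkar {\cite[Theorem 1.8 and Proposition 6.3]{Bir1}}]\label{thm:compl}
Fix $d,r$ and put $\Phi=\{1-\frac{k}{rm}\mid 0\le k\le r,\ m\ge1\}$, with $k,m$ integers. There is $n\in\Z_{>0}$ such that the following hold for every lc pair $(Y,B)$ of dimension at most $d$ with coefficients in $\Phi$.
\begin{enumerate}
\item If $Y$ carries a klt boundary, then near any point there is $B^+\ge B$ such that $(Y,B^+)$ is lc and $n(K_Y+B^+)\sim0$.
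\item Let $Y$ be projective and let $h\colon Y\to V$ be a contraction with $\dim V>0$ and $K_Y+B\sim_\Q0$ over $V$. Assume that $Y$ is of Fano type over a dense open subset of $V$ and that all lc centers dominate $V$. Then we can write $n(K_Y+B)\sim nh^*(K_V+B_V+M)$, where $B_V$ is the discriminant and $nM$ is nef and Cartier on high models.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{BZ}, \cite[Theorem 1.5]{Bir2}}]\label{thm:bdd}
Fix $d,p\in\Z_{>0}$ and a set $I\subset[0,1]$ satisfying the descending chain condition (DCC). Consider projective log smooth pairs $(W,C)$ of dimension at most $d$ with coefficients in $I$, together with a nef divisor $N$ such that $pN$ is Cartier and $K_W+C+N$ is big.
\begin{enumerate}
\item There is $m=m(d,p,I)$ such that $|\lfloor m(K_W+C+N)\rfloor|$ is birational.
\item If $\vol(K_W+C+N)$ is bounded, then $W$ is birational to a smooth variety $\overline W$ with a reduced snc divisor $\Sigma$ such that $(\overline W,\Sigma)$ lies in a bounded family. Moreover, $\Sigma$ contains the transform of $\Supp C$ and the exceptional divisors of $\overline W\dashrightarrow W$, and $N$ descends to a nef divisor of bounded degree on $\overline W$.
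\end{enumerate}
\end{thm}

\subsection{Two elementary lemmas}

\begin{lem}\label{lem:lift}
Let $T$ be smooth and projective over an affine variety. Let $\Theta$ be a divisor with snc support such that $-(K_T+\Theta)$ is relatively nef and big, and let $S$ be a component of $\Theta$ with coefficient one. If $\psi\in\C(S)^*$ and $(S,(\Theta-S)|_S-\divi\psi)$ is sub-klt, then $\psi$ extends to $\tilde\psi\in\C(T)^*$ with $\divi\tilde\psi\ge\lfloor\Theta-S\rfloor$.
\end{lem}

\begin{proof}
The function $\psi$ is a section of $\cO_S(-\lfloor\Theta-S\rfloor)$. It lifts because $H^1(T,\cO_T(-\lfloor\Theta\rfloor))=0$ by Kawamata--Viehweg vanishing.
\end{proof}

\begin{lem}\label{lem:small}
Let $(\overline W,H)$ run over a bounded family of smooth projective varieties with very ample divisors. There is $\eta_0>0$ with the following property. If an integral divisor $N$ is numerically a difference of two pseudo-effective classes of degree at most $\eta_0$, then $N\equiv0$.
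\end{lem}

\begin{proof}
The degree of $N$ is an integer of absolute value at most $\eta_0$, so it is zero. This settles the case of curves.

A prime divisor of degree $g$ lies in a member of $|gH|$. Hence $\eta_0H+N$ is pseudo-effective, and it stays so on a very general surface section. By adjunction, every pseudo-effective class $\Gamma$ on this surface satisfies $\Gamma^2\ge-C(\Gamma\cdot H)^2$, with $C$ bounded. So the integer $N^2$ is at least $-C'\eta_0^2$, with $C'$ bounded. The Hodge index theorem now gives $N\equiv0$.
\end{proof}

\section{Centers of bounded volume}\label{sec:center}

In this section $(X,\Delta,\fa)\in P(d,r)$, the variety $X$ is affine, and $r(K_X+\Delta)\sim0$. Put $\Lambda=2d+1$.

\begin{lem}\label{lem:model}
There are a projective birational morphism $\pi\colon Y\to X$ and an lc pair $(Y,B)$ with the following properties.
\begin{enumerate}
\item $\fa\cO_Y=\cO_Y(-F)$ for a Cartier divisor $F$. Outside $\Supp F$, the morphism $\pi$ is an isomorphism and $B=\Delta$.
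\item Every component of $F$ has coefficient one in $B$, and $(Y,B-\epsilon F)$ is klt for $0<\epsilon\ll1$.
\item $P:=K_Y+B-\Lambda F$ is $\pi$-ample.
\item $A:=K_Y+B-\pi^*(K_X+\Delta)$ has the same support as $F$, and $0\le A\le\Lambda F$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X_1$ be the normalized blow-up of $\fa$, and take a log resolution of $(X,\Delta,\fa)$. Give the components of $F$ coefficient one. Give every other exceptional divisor $E$ a coefficient in $[0,1)$ larger than $1-a_E(X,\Delta)$, and keep the coefficients of $\Delta$ elsewhere. Subtracting $\epsilon F$ makes this pair klt and does not change its class over $X_1$. By \cite{BCHM} it has a log canonical model $(Y,B)$ over $X_1$. This model satisfies (1) and (2).

A $(K_Y+B-\epsilon F)$-negative curve over $X$ is not contracted to a point of $X_1$, so $-F$ has degree at least one on it. By the bound on lengths of extremal rays, $K_Y+B-(2d+\epsilon)F$ is $\pi$-nef. Since $K_Y+B-mF$ is $\pi$-ample for $m\gg0$, we get (3).

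The coefficients of $A$ are log discrepancies of $(X,\Delta)$, so they are positive. The inequality $A\le\Lambda F$ follows from (3) and the negativity lemma.
\end{proof}

Below, $W$ denotes a smooth projective variety with a morphism to a fiber of $\pi$ which is birational onto its image. A divisor on $Y$ \emph{avoids $W$} if its support does not contain that image. On $W$, the divisor $P$ is nef and big, and $-F$ is nef.

\begin{defi}\label{def:ext}
Let $\Theta$ be a divisor on $W$ and let $t\ge0$. We say that $(W,\Theta)$ \emph{extends with loss $t$} if the following holds. Let $\Xi$ be a $\Q$-Cartier divisor on $Y$ avoiding $W$ such that $\Xi-(K_Y+B)-tP$ is $\pi$-ample. Let $\psi\in\C(W)^*$ be such that $(W,\Theta-\Xi-\divi\psi)$ is sub-klt. Then there is $\tilde\psi\in\C(Y)^*$ such that
\begin{itemize}
\item $(Y,B-\Xi-\divi\tilde\psi)$ is sub-lc, and its coefficients outside $\Supp F$ are less than one;
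\item $\tilde\psi$ restricts to $\psi$.
\end{itemize}
\end{defi}

The first condition makes $\tilde\psi$ regular outside $\Supp\Xi$, so the second one makes sense.

\begin{prop}\label{prop:adj}
There are an integer $p\ge2$ divisible by $r$ and a DCC set $I\subset[0,1]$, depending only on $d$ and $r$, with the following property. Let $V$ be an lc center of $(Y,B)$ contained in a fiber of $\pi$. Then there are a resolution $W$ of $V$ and divisors $B_W$ and $M$ on $W$ such that:
\begin{enumerate}
\item $K_W+B_W+M\equiv K_Y+B$, and $pM$ is nef and Cartier.
\item $(W,B_W)$ is log smooth and sub-lc, and its lc centers map onto lc centers of $(Y,B)$. The push-forward of $B_W$ to the normalization $V^\nu$ has coefficients in $I$.
\item There is an integral divisor $U\sim-p(K_Y+B)$ on $Y$ avoiding $W$ such that $U|_W+pB_W$ is integral.
\item $(W,B_W)$ extends with loss $0$.
\end{enumerate}
\end{prop}

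\begin{proof}
We first choose an lc place over $V$. Let $\mu\colon Y_0\to Y$ be a log resolution of $(Y,B)$ on which the ideal of $V$ becomes $\cO(-F_V)$. We may assume that there is an effective exceptional divisor $H$ with $-H$ $\mu$-ample. Consider the lc places on $Y_0$ whose centers contain $V$. They all lie in $\Supp F$, and at least one has center $V$. For $m\gg0$, and after perturbing $H$, the ratio $\ord(H+mF_V)/\ord F$ attains its maximum $\gamma$ at exactly one of them. Call it $S$; its center is $V$. Put
\[
\Pi=H+mF_V-\gamma F.
\]
Then $-\Pi$ is $\mu$-ample, $\ord_S\Pi=0$, and $\Pi$ is negative along the other places considered.

Adding a general ample divisor to $\Pi$ gives the pull-back of a divisor $\Gamma\ge-\gamma F$ on $Y$. For small $\epsilon>0$, the divisor $B+\epsilon\Gamma$ is effective and $S$ is its only lc place near the generic point of $V$. Hence $S$ is extracted there by a plt blow-up. So $S\to V^\nu$ has connected fibers, and its generic fiber, with the different of $B$, is crepant birational to an lc Calabi--Yau pair on a variety of Fano type.

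Realize $S$ on a dlt modification of $(Y,B)$, and let $B_S\ge0$ be the different. Let $B_W$ and $M$ be the discriminant and the moduli part of $(S,B_S)\to V^\nu$ on a high model $W$. Then (2) follows from Theorem \ref{thm:cbf} and the ACC for log canonical thresholds \cite{HMX}.

The moduli part depends only on the generic fiber. Suppose $\dim V>0$, and take a log resolution of a compactification of the above Calabi--Yau pair over $V^\nu$. Give the horizontal exceptional divisors coefficient one and the vertical divisors coefficient zero. Blow up further until no lc center is vertical. By \cite[Theorem 1.1]{HX} this pair has a good minimal model over $V^\nu$, and Theorem \ref{thm:compl} (2) applies to its semiample fibration. This proves (1).

It also gives a rational $n$-canonical form $\Omega_0$ on $S$, with divisor $-nB_S$ on the generic fiber, such that $(S,-\frac1n\divi\Omega_0)$ has discriminant $-K_W-M$. Any other $n$-canonical form with this divisor on the generic fiber is a multiple of $\Omega_0$ by an element of $\C(V)^*$. So for every such form the discriminant has coefficients in $\frac1n\Z$.

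By Theorem \ref{thm:compl} (1), $n(K_Y+B)$ is Cartier at the generic point of $V$, since $B^+-B$ cannot contain an lc center. Choose an $n$-canonical form $\Omega$ on $Y$ such that $U_0=-\divi\Omega-nB$ avoids $W$. The residue of $\Omega$ on $S$ has divisor $-nB_S-U_0$, and the corresponding discriminant is $B_W+\frac1nU_0$. So a multiple of $U_0$ satisfies (3). When $V$ is a point, only the existence of $U_0$ is needed.

Finally, let $\Xi$ and $\psi$ be as in Definition \ref{def:ext}. On a log resolution dominating $Y_0$, let $\Theta_\epsilon$ be the crepant pull-back of $B-\Xi$ plus $\epsilon\Pi$. For small $\epsilon>0$, the divisor $-(K+\Theta_\epsilon)$ is nef and big over $X$, and
\[
(S,(\Theta_\epsilon-S)|_S-\divi\psi)
\]
is sub-klt. For horizontal divisors this follows from the choice of $\Pi$. For vertical ones it follows from the assumption on $\psi$ and the definition of the discriminant. Lemma \ref{lem:lift} gives $\tilde\psi$ with $\divi\tilde\psi\ge\lfloor\Theta_\epsilon-S\rfloor$. For small $\epsilon$, the snc divisor $\Theta_0-\lfloor\Theta_\epsilon-S\rfloor$ has coefficients at most one. Equality occurs only along $S$ or where $\Pi<0$, hence only in $\Supp F$. This proves (4).
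\end{proof}

The volume of $P$ on $V$ need not be bounded. When it is large, we can pass to a smaller subvariety with a small loss.

\begin{lem}\label{lem:cut}
Suppose that $(W,\Theta)$ extends with loss $t$ and that
\[
K_W+\Theta+M\equiv K_Y+B+tP
\]
with $M$ nef. Let $n=\dim W>0$, and assume $\vol(P|_W)>(4^nu)^n$ for some $u\in\Q_{>0}$. After replacing $W$ by a higher model, there is a fibration of $W$ over a base of positive dimension with the following property. On a very general fiber $W'$ there is an effective divisor $G\sim_\Q t'P$, with $t'\le n/u$, such that $(W',\Theta|_{W'}+G)$ extends with loss $t+t'$.
\end{lem}

\begin{proof}
For $x\in W$ and $v\in\Q_{>0}$, let $\Bs_v(x)$ be the intersection of the supports of the effective divisors $D\sim_\Q P$ with $\mult_xD>v$. These closed sets contain $x$ and increase with $v$. They are proper subsets for $v\le4^nu$. Fix a countable algebraically closed field of definition $k_0$. Very general points of $W$ are conjugate over $k_0$, so $b(v)=\dim_x\Bs_v(x)$ does not depend on a very general $x$. Choose $v\in\{u,4u,\dots,4^{n-1}u\}$ with $b(v)=b(4v)$. Let $W_x$ be a component of $\Bs_v(x)$ through $x$ of this dimension. It is also a component of $\Bs_{4v}(x)$.

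We use the differentiation lemma \cite{EKL,Nkm,AI}: for very general $x$, every effective $D\sim_\Q P$ satisfies
\begin{equation}\label{eq:diff}
\mult_{W_x}D\ge\mult_xD-v.
\end{equation}
Indeed, move $x$ and a section defining $lD$ in a family. Its derivatives in the parameter directions of order less than $l(\mult_xD-v)$ have multiplicity greater than $lv$ at $x$, so they vanish on $W_x$. The parameter directions span the normal space of the family of the $W_x$ at a general point, which gives \eqref{eq:diff}.

Let $y$ be a very general point of $W_x$. It is very general in $W$, and \eqref{eq:diff} gives $\Bs_v(y)\subset\Bs_{4v}(x)$. Comparing dimensions, we see that $W_x$ is the only component of $\Bs_v(y)$ through $y$. By conjugation, this uniqueness holds at every very general point. Hence $x\mapsto W_x$ defines a rational map to the Chow variety, and $W_y=W_x$. So the $W_x$ are the very general fibers of a rational fibration. We resolve it, and let $W'$ be the fiber through $x$.

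By \eqref{eq:diff}, some subsystem of $|lP|$ has $W'$ as a component of its base locus, with multiplicity greater than $3lv$. By tie breaking \cite[Section 8.7]{Kol}, we find an effective $D\sim_\Q\frac{t'}{2}P$ with $t'\le n/u$ such that, near the generic point of $W'$, the pair $(W,D)$ is lc with a unique lc place $S$, whose center is $W'$. Take a log resolution, and let $D_S$ be the induced boundary on $S$.

By relative vanishing, the sections of $\lceil-D_S\rceil$ lift locally over $W'$ to regular functions on $W$. So $S\to W'$ has connected fibers and satisfies the rank condition of Theorem \ref{thm:cbf}. For the same reason its discriminant on $W'$ is effective: a negative coefficient would allow a function with a pole to lift. On a high model of $W'$, add to the discriminant an effective divisor $\Q$-linearly equivalent to the moduli part plus $\frac{t'}2P$. Let $G\sim_\Q t'P$ be the push-forward of the sum. Then $G\ge0$, and for every divisor $D'$ on $W'$,
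\[
(W',G+D')\text{ is sub-klt}\ \Longrightarrow\ (S,D_S+D')\text{ is sub-klt}.
\]

Now let $\Xi$ and $\psi$ be given for $(W',\Theta|_{W'}+G)$ and the loss $t+t'$. The divisor $-(K_W+\Theta-\Xi+D)$ is nef and big. By Lemma \ref{lem:lift}, $\psi$ extends to $\psi_1\in\C(W)^*$ such that $(W,\Theta-\Xi+D-\divi\psi_1)$ is sub-lc with $S$ as its only lc place. Then $(W,\Theta-\Xi-\divi\psi_1)$ is sub-klt, so $\psi_1$ extends to $Y$.
\end{proof}

The extension property forces the boundary to detect all denominators.

\begin{lem}\label{lem:integral}
Suppose that $(W,\Theta)$ extends with some loss. Let $w$ be a prime divisor on the normalization $W^\nu$ of the image of $W$, and put $b=a_w(W,\Theta)$. Then $b\le1$. If $b>1/2$, then $\ord_wZ\in\Z$ for every $\Q$-Cartier divisor $Z$ on $Y$ which avoids $W$ and is integral outside $\Supp F$.
\end{lem}

\begin{proof}
We claim that, for such a divisor $Z$ and for $l\in\Z$,
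\begin{equation}\label{eq:round}
b+\ord_wZ+l>0\ \Longrightarrow\ \ord_wZ+l\ge0.
\end{equation}
Choose $\psi\in\C(W)^*$ with order $l$ along $w$, and with very large order along the other divisors of $W^\nu$ having the same image in $Y$. On a log resolution of $(W,\Theta-Z-\divi\psi)$, no component with coefficient at least one has an image containing that of $w$. Let $H$ be an effective ample Cartier divisor on $Y$ which contains the images of these components but not that of $w$.

For $m\gg0$, Definition \ref{def:ext} applies to $\Xi=Z+mH$. The resulting divisor $\Xi+\divi\tilde\psi$ is effective. Along $\Supp F$ this holds because $B$ has coefficient one there, and elsewhere it holds by integrality. Restricting to $W$ gives \eqref{eq:round}.

Taking $Z=0$ and $l=-1$ gives $b\le1$. If $\ord_wZ\notin\Z$, then $\pm\ord_wZ+l\in[-1/2,0)$ for a suitable sign and a suitable $l$. So $b\le1/2$.
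\end{proof}

Consider now a sequence of triples and centers $V$ as in Proposition \ref{prop:adj}. As long as $\vol(P|_W)$ is unbounded, pass to a subsequence and apply Lemma \ref{lem:cut} with $u\to\infty$. After at most $d$ steps we obtain a new sequence of varieties $W$ with $\vol(P|_W)$ bounded. We allow $W$ to be a point. We keep the notation $B_W$ and $M$ for the divisors obtained from those of Proposition \ref{prop:adj} by pull-back and restriction to the very general fibers. Then:
\begin{itemize}
\item $(W,B_W)$ is sub-lc, and (1) and (3) of Proposition \ref{prop:adj} still hold.
\item There is an effective divisor $G\equiv tP$ on $W$ such that $(W,B_W+G)$ extends with loss $t$, where $t=t_i\to0$.
\end{itemize}

\begin{prop}\label{prop:bounded}
After replacing $W$ by a higher model, there is a birational morphism $W\to\overline W$ to a log smooth reduced pair $(\overline W,\Sigma)$ in a bounded family, with the following properties. Bars denote push-forwards.
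\begin{enumerate}
\item $M$ and $F$ are numerically trivial over $\overline W$, and the nef classes $\overline M$ and $-\overline F$ have bounded degree.
\item Let $w$ be a prime divisor on $\overline W$ not in $\Sigma$. Then $a_w(W,B_W)\ge1$, and $\ord_wZ\in\Z$ for every $Z$ as in Lemma \ref{lem:integral}.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Theorem \ref{thm:bdd} (1) on the resolution of $V$. As boundary take the transform of the discriminant on $V^\nu$ plus the reduced exceptional divisor, and as nef part take $M-\Lambda F$. The adjoint divisor is numerically $P$ plus an effective exceptional divisor. Restrict the moving part of the resulting linear system to $W$, which passes through a very general point of $V$. We get a free and big Cartier divisor $H$ on a model of $W$ such that $mP-H$ is pseudo-effective, with $m$ bounded.

Let $C$ be $1/p$ times the sum of the following prime divisors on $W$: those exceptional over $W^\nu$, and those with coefficient at least $1/p$ in $B_W+G$. We may assume that $C$ has snc support. By Lemma \ref{lem:integral}, we have $C\le B_W+G$ outside the exceptional divisors. Put
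\[
N=M-\Lambda F+(d+2)H.
\]
Then $K_W+C+N$ is big, and its volume is at most that of $(1+t+(d+2)m)P$. So Theorem \ref{thm:bdd} (2) gives $(\overline W,\Sigma)$. Since $N$ descends and its three summands are nef, we get (1).

A divisor $w$ as in (2) is a divisor on $W^\nu$ with $a_w(W,B_W+G)>1-1/p\ge1/2$. Lemma \ref{lem:integral} gives $\ord_wZ\in\Z$. Taking $Z=U$, we see that $p\,a_w(W,B_W)$ is an integer. It exceeds $p-1$, so $a_w(W,B_W)\ge1$.
\end{proof}

\section{Perturbation of jumping numbers}\label{sec:perturb}

We begin with the recurrence statement.

\begin{lem}\label{lem:torus}
Let $\alpha_i=(\lambda_i,\sigma_i)$ and $\beta_i=(c_i,\tau_i)$ be sequences in $\R\times\R^m$, with $\alpha_i\to\alpha=(\lambda,\sigma)$ and $c_i\to c$. Assume that $\sigma_{ij}\ge0$, and that $\tau_{ij}>0$ whenever $\sigma_{ij}=0$. Let $e=\pm1$, and assume that $e(\lambda_i-\lambda)>0$ for all $i$ or that $\lambda\notin\Q$. Fix $p\in\Z_{>0}$ and $\eta>0$.

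Then there is $\delta>0$ with the following property. For every $h\in e\cdot(0,\delta)$ and $\theta>0$, there is $\epsilon>0$ such that, for infinitely many $i$, we can find $s_i\in[\epsilon,\theta]\cap\Q$ and
\[
(h_i,z_i)\in\Z p\alpha_i+\Z p\beta_i+(0,s_i\tau_i)+\Z^{1+m}
\]
with $|h_i-h|<\theta$, $|z_{ij}|<\eta$, and $(1-s_i)\sigma_{ij}+z_{ij}\ge\epsilon$ for all $j$.
\end{lem}

\begin{proof}
Limits and the words ``almost all'' refer to a fixed non-principal ultrafilter. In $(\R/\Z)^{1+m}$, consider the limits of sequences $\gamma_i+(0,s_i'\tau_i)$ with $\gamma_i\in\Z p\alpha_i+\Z p\beta_i$ and $s_i'\to0$. They form a subgroup. Its closure $\Gamma$ is the common kernel of finitely many characters $\chi$, which we view as integral linear forms. Let $\mathfrak g\subset\R^{1+m}$ be the common kernel of these forms.

For each $\chi$, the numbers $p\chi(\alpha_i)$ and $p\chi(\beta_i)$ are integers for almost all $i$. Otherwise suitable multiples would lie in $[1/4,3/4]$ modulo $\Z$. Also $\chi(0,\tau_i)$ has a finite limit, since otherwise we could take $s_i'=1/(2\chi(0,\tau_i))$. Hence $\chi(\alpha_i)$ and $\chi(\beta_i)$ are constant for almost all $i$. Fix an index $l$ at which all these constant values are taken, and put
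\[
u=\alpha_l-\alpha\in\mathfrak g,\qquad v=(c_l-c,\tau_l).
\]
Then $\chi(v)=\lim\chi(0,\tau_i)$.

Let $J=\{j\ge1\mid\sigma_j=0\}$. The affine space $\{y\in\alpha+\mathfrak g\mid y_j=0\text{ for }j\in J\}$ is defined over $\Q$ and contains $\alpha$. If $\lambda\notin\Q$, the coordinate $y_0$ is therefore not constant on it. In this case we can change $u_0$ arbitrarily, keeping $u\in\mathfrak g$ and keeping $u_j$ for $j\in J$. So in both cases we may assume that
\[
eu_0>0,\qquad u_j=\sigma_{lj}\quad(j\in J).
\]

For $h$ as in the statement and $s>0$, put $y=(h/u_0)u+sv$. Choose $\delta$ small, and then $s\in(0,\theta)$ small in terms of $h$ and $\theta$. Then
\[
|y_0-h|<\theta,\qquad|y_j|<\eta,\qquad(1-s)\sigma_j+y_j>0\quad(j\ge1).
\]
For $j\in J$, the last inequality holds because either $u_j>0$, or $u_j=0$ and $v_j>0$. The limit of $y-(0,s\tau_i)$ in the torus is killed by every $\chi$, so it lies in $\Gamma$. Thus $y$ is arbitrarily close, modulo $\Z^{1+m}$, to the limit of some sequence $\gamma_i+(0,(s+s_i')\tau_i)$. Take for $s_i$ a rational number sufficiently close to $s+s_i'$.
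\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
We may pass to subsequences freely.

\step{1}
We choose the center.

Cut $X$ by general hyperplanes until the non-zero sheaf $\cJ(\fa^{\lambda_i-\epsilon})/\cJ(\fa^{\lambda_i})$, for $0<\epsilon\ll1$, has finite support. Then shrink $X$ so that this support is one point $x$, the variety $X$ is affine, and $r(K_X+\Delta)\sim0$. By Subsection \ref{sub:jump}, these operations create no new jumping numbers. Choose a regular function $q$ with $\xi(q)=\lambda_i$. Every divisor computing $\xi(q)$ has center $x$.

Take $(Y,B)$, $F$, $A$ and $P$ as in Lemma \ref{lem:model}, and put
\[
R=\divi_Yq+A-\lambda_iF.
\]
For every divisor $E$ over $X$ we have
\begin{equation}\label{eq:R}
a_E(X,\Delta)+\ord_Eq-\lambda_i\ord_E\fa=a_E(Y,B)+\ord_ER.
\end{equation}
Thus $R\ge0$, and the divisors computing $\xi(q)$ are the lc places of $(Y,B)$ whose centers are not contained in $\Supp R$. In particular, some component of $F$ is not in $\Supp R$. Let $c=c_i$ be the minimum of $\ord_EA/\ord_EF$ over such components $E$. Then $0<c\le\lambda_i$. Put
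\[
Q=A-cF.
\]
For small $\epsilon'>0$, the divisor $R+\epsilon'Q$ is effective with support $\Supp R\cup\Supp Q$, and this support omits a component of $F$.

Let $V$ be minimal among the lc centers of $(Y,B)$ not contained in this support. It lies over $x$. By minimality and Proposition \ref{prop:adj} (2), the sub-pair
\begin{equation}\label{eq:klt}
(W,B_W-R-\epsilon'Q)
\end{equation}
is sub-klt, where $W$ is the resolution of $V$. Now pass to the variety $W$ of bounded volume constructed in Section \ref{sec:center}, with its data $G$, $t$ and $(\overline W,\Sigma)$. Since we only restrict to very general fibers, $R$, $Q$ and $U$ still avoid $W$, and \eqref{eq:klt} is still sub-klt.

\step{2}
We encode the jump on the bounded model.

Write $\Sigma=\sum_{j=1}^m\Sigma_j$. We may assume that $m$ does not depend on $i$. Put
\[
a_j=a_{\Sigma_j}(W,B_W),\qquad
\sigma_{ij}=a_j+\ord_{\Sigma_j}R,\qquad
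\tau_{ij}=a_j+\ord_{\Sigma_j}Q.
\]
Then $\sigma_{ij}\ge a_j\ge0$. By \eqref{eq:klt}, $\sigma_{ij}=0$ implies $\tau_{ij}>0$. Every rational multiple of $Q$ is supported on $\Supp F$. So Proposition \ref{prop:bounded} (2) shows that
\[
\overline Q=\sum_j(\tau_{ij}-a_j)\Sigma_j.
\]

On $W$ we have
\[
P\equiv K_W+B_W+M-\Lambda F,\qquad
R\equiv P+(\Lambda-\lambda_i)F,\qquad
Q\equiv P+(\Lambda-c)F.
\]
Since $\overline B_W\le\Sigma$ and $\overline P$ is pseudo-effective, the degrees of $\overline P$, $\Sigma-\overline B_W$ and $\overline R$ are bounded. Hence the numbers $a_j$ and $\sigma_{ij}$ are bounded. After passing to a subsequence, Lemma \ref{lem:torus} applies to $\alpha_i=(\lambda_i,\sigma_i)$ and $\beta_i=(c_i,\tau_i)$, with $p$ as in Proposition \ref{prop:adj}.

Fix a sufficiently small $\eta>0$, independent of $i$, and take $\delta\le\eta$ as in the lemma. Let $h\in e\cdot(0,\delta)$ and $0<\theta\le\eta$. We obtain $\epsilon$, and for infinitely many $i$ we obtain $s=s_i$, $h_i$ and $z_i$. It suffices to show that, for all large such $i$, there is a jumping number in
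\begin{equation}\label{eq:target}
[\lambda_i+h_i-s\Lambda,\ \lambda_i+h_i].
\end{equation}

\step{3}
We construct the twisting divisor.

Since $U\sim-p(K_Y+B)\sim-pA$, we can write $U+pA=\divi g_0$. Then
\[
U+pR=\divi(g_0q^p)-p\lambda_iF,\qquad U+pQ=\divi g_0-pcF.
\]
Because $U+pB_W$ is integral on $W$, the orders of these two divisors along $\Sigma_j$ are congruent modulo $\Z$ to $p\sigma_{ij}$ and $p\tau_{ij}$. There is also a Cartier divisor $\divi f-F$ avoiding $W$. A suitable integral combination of these three divisors has the form
\[
Z=\divi g-h_iF,\qquad\ord_{\Sigma_j}Z+s\tau_{ij}\equiv z_{ij}\pmod\Z.
\]
By Proposition \ref{prop:bounded} (2), the divisor
\[
N=\overline Z+\sum_j(s\tau_{ij}-z_{ij})\Sigma_j
\]
on $\overline W$ is integral. Its class is
\[
N\equiv s\overline P+\bigl(s(\Lambda-c)-h_i\bigr)\overline F+\sum_j(sa_j-z_{ij})\Sigma_j.
\]
The classes $\overline P$, $-\overline F$ and $\Sigma_j$ are pseudo-effective of bounded degree, and their coefficients are $O(\eta)$. So $N\equiv0$ by Lemma \ref{lem:small}.

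Put $\Xi=R+Z+sQ$. It avoids $W$, and
\begin{equation}\label{eq:ample}
\Xi-(K_Y+B)-tP\sim_\Q(s-t)P-\bigl(\lambda_i+h_i-s(\Lambda-c)\bigr)F.
\end{equation}
For large $i$ we have $t<\epsilon\le s$, and $\lambda_i+h_i-s\Lambda>0$ as $\eta$ is small. So \eqref{eq:ample} is $\pi$-ample.

\step{4}
We find $\psi\in\C(W)^*$ such that $(W,B_W+G-\Xi-\divi\psi)$ is sub-klt.

Consider on $W$ the divisor
\[
\Theta_0=(1-s)(B_W-R)+s(B_W-Q)-Z+N.
\]
We have
\[
K_W+B_W-R\equiv\lambda_iF-M,\qquad K_W+B_W-Q\equiv cF-M,\qquad Z\equiv-h_iF.
\]
By Proposition \ref{prop:bounded} (1) and the negativity lemma, $\Theta_0$ is the crepant pull-back of $\overline\Theta_0$. The coefficient of $\Sigma_j$ in $\overline\Theta_0$ is
\[
1-(1-s)\sigma_{ij}-z_{ij}\le1-\epsilon.
\]
Outside $\Sigma$, the coefficients are non-positive by Proposition \ref{prop:bounded} (2). Thus $\overline\Theta_0\le(1-\epsilon)\Sigma$.

The degree of $\overline G\equiv t\overline P$ tends to zero. So for large $i$ all its multiplicities are less than $\epsilon$, and $(\overline W,(1-\epsilon)\Sigma+\overline G)$ is klt. Since $G$ is nef, it is at most the pull-back of $\overline G$. Put $\Theta=B_W+G-\Xi$. Then
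\[
\Theta+N=\Theta_0+G-sR\le\Theta_0+G,
\]
so $(W,\Theta+N)$ is sub-klt.

We may assume that $\Theta$ has snc support. The class $-(K_W+\Theta)$ is the sum of $M$ and \eqref{eq:ample}, so it is nef and big. Kawamata--Viehweg vanishing and $N\equiv0$ give
\[
h^0(-\lfloor\Theta\rfloor)=\chi(-\lfloor\Theta\rfloor)
=\chi(-\lfloor\Theta+N\rfloor)=h^0(-\lfloor\Theta+N\rfloor)>0.
\]
Any non-zero section $\psi$ of $-\lfloor\Theta\rfloor$ has the required property.

\step{5}
We finish the proof.

Extend $\psi$ to $\tilde\psi$ by Definition \ref{def:ext}, and put $q'=qg\tilde\psi$. For every divisor $E$ over $X$,
\begin{equation}\label{eq:final}
\begin{split}
&a_E(X,\Delta)+\ord_Eq'-(\lambda_i+h_i)\ord_E\fa+s\ord_EQ\\
&\qquad=a_E(Y,B-\Xi-\divi\tilde\psi)\ge0.
\end{split}
\end{equation}
Since $Q\le A\le\Lambda F$, this implies
\[
a_E(X,\Delta)+\ord_Eq'\ge(\lambda_i+h_i-s\Lambda)\ord_E\fa.
\]
If $E$ is a prime divisor on $X$, the left side is positive. This is clear when $\ord_E\fa>0$, and otherwise \eqref{eq:final} is strict. As $a_E(X,\Delta)\le1$, the function $q'$ is regular, and $\xi(q')\ge\lambda_i+h_i-s\Lambda$.

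Let $S$ be an lc place with center $V$. None of $\Xi$, $Q$ and $\divi\tilde\psi$ contains $V$, because they avoid $W$. So \eqref{eq:final} is an equality for $E=S$, and $\xi(q')\le\lambda_i+h_i$. Hence $\xi(q')$ lies in \eqref{eq:target}.
\end{proof}

\section{Proofs of the main theorem and its corollaries}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $J_i=\Jump(X_i,\Delta_i,\fa_i)$. By a diagonal argument, we may assume that each open interval with rational endpoints meets $J_i$ either for all large $i$ or for only finitely many $i$. Let $L$ be the set of positive limits of sequences $\lambda_i\in J_i$. It is closed in $(0,\infty)$, it satisfies (2), and it contains all positive limits along subsequences.

Fix $\lambda>0$ and $e=\pm1$. We claim that, for some $\delta>0$, the interval $\lambda+e\cdot(0,\delta)$ is either contained in $L$ or disjoint from $J_i$ for all large $i$. If the second alternative fails for every $\delta$, then along a subsequence there are $\lambda_i\in J_i$ converging to $\lambda$ with $e(\lambda_i-\lambda)>0$. Theorem \ref{thm:key} then gives the first alternative.

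It follows that $L$ is a locally finite union of closed intervals. By Theorem \ref{thm:key}, every irrational point of $L$ is an interior point. This proves (1). The claim also shows that each $\lambda>0$ has a neighborhood in which $J_i\subset L$ for all large $i$. So (3) follows by compactness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:acc}]
The numbers $\xi_k$ are bounded by \eqref{eq:skoda}. Suppose that a sequence of them converges to $\lambda$, and that the sequence is strictly increasing or $\lambda$ is irrational. Pass to a subsequence as in Theorem \ref{thm:main}. Then $L$ contains an interval $(\lambda-\delta,\lambda)$. So for large $i$ there are more than $k$ jumping numbers below $\lambda-\delta/2$, a contradiction.

If $\fq$ has colength at most $k$, then at most $k+1$ distinct multiplier ideals of $\fa$ contain it. Hence the threshold in the second assertion is one of $\xi_1,\dots,\xi_{k+1}$.
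\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:perturb}]
If (1) fails, there is a sequence of such triples with jumping numbers converging to $\lambda$. Then $\lambda$ is an interior point of $L$, so the number of jumping numbers in $(0,\lambda]$ is unbounded. This is a contradiction.

By (1), we have
\[
a_E(X,\Delta)+\ord_E\cJ(X,\Delta,\fa^\lambda)-\lambda\ord_E\fa\ge\epsilon\ord_E\fa.
\]
So if the left side is bounded above, then $\ord_E\fa$ takes only finitely many values. The sum of the first two terms lies in $\frac1r\Z$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
(1) Let $1<a<n$ be coprime integers. Let $M\subset\Z^3$ be the lattice generated by
\[
m_0=(a,0,1),\qquad m_1=(n,1,0),\qquad m_2=(0,a,0).
\]
It contains $m_3=nm_0-am_1+m_2=(0,0,n)$. Let $X$ be the toric threefold with coordinate ring $\C[M\cap\R^3_{\ge0}]$, and let $\fa$ be generated by the monomials $m_1,m_2,m_3$.

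The three coordinates are primitive on $M$. So by \cite{Bli} the jumping numbers are the values of $\min(\ell,\ell')$ at the points $m+(1,1,1)$, for $m\in M\cap\R^3_{\ge0}$. Here
\[
\ell(y)=\frac{a-1}{an}y_1+\frac{y_2}{a}+\frac{y_3}{n},\qquad
\ell'(y)=y_2+\frac{y_3}{n}
\]
define the non-coordinate facets of the Newton polyhedron. At all these points $\ell'>1$.

Let $m=k_0m_0+k_1m_1+k_2m_2$ be a non-zero point of $\R^3_{\ge0}$. Then $k_0\ge0$ and $\ell(m)=k_0a/n+k_1+k_2$. If $k_1\ge0$, then $k_1+k_2\ge0$, and so $\ell(m)\ge a/n$. If $k_1<0$, then $k_0a/n+k_1\ge0$ and $k_2\ge1$, and so $\ell(m)\ge1$. Therefore, when $a/n+3/a<1$,
\[
\xi_1=\ell(1,1,1)<\frac3a,\qquad\xi_2=\frac an+\xi_1.
\]
As $a\to\infty$, the ratio $a/n$ can approach any point of $(0,1)$.

(2) For $n\ge1$, let $X$ be the toric surface of the cone spanned by $(-1,2)$ and $(3n+1,3)$. Its minimal resolution has exceptional curves $E_k$, with rays $(k,1)$ for $0\le k\le n$. Their log discrepancies are
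\[
a_k=\frac{3n+2-k}{6n+5}>\frac13.
\]
The maximal ideal pulls back to $\cO(-\sum E_k)$. For a monomial $q$, the number $a_k+\ord_{E_k}q$ is an affine function of $k$. Hence
\[
\xi(q)=\min(a_0+\ord_{E_0}q,\ a_n+\ord_{E_n}q).
\]
A non-constant monomial has positive order along $E_0$ and $E_n$. So the three smallest values are $a_n$, $1+a_n$ and $1+a_0$, attained at the exponents $(0,0)$, $(0,1)$ and $(1,1)$. Thus
\[
\xi_3=\frac32-\frac1{12n+10},
\]
which is strictly increasing in $n$.
\end{proof}

\end{document}
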